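\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\ggo}{\mathfrak{g}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Gl}{\mathrm{GL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lb}{[\cdot,\cdot]}
\newcommand{\unm}{\tfrac{1}{2}}
\newcommand{\xca}{\mathcal{X}}
\newcommand{\ica}{\mathcal{I}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The bracket flow theorem]{A short proof of the bracket flow theorem for almost-hermitian Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lauret's theorem that a curvature flow of left-invariant almost-hermitian structures on a Lie group is equivalent to its bracket flow. When the Lie bracket and the structure are taken together as a single unknown, the two flows become the cases $s=0$ and $s=1$ of one equation, and the product rule shows that a change of frame shifts $s$. This single computation gives both directions of the equivalence, the ODE's for the isomorphisms and the equality of the existence intervals.
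\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Lie groups are a basic testing ground for geometric flows, since invariance reduces the flow to an ODE. The limits of solutions may however live on other Lie groups, and to see them it is convenient to freeze the geometric structure and let the Lie bracket move instead.

In almost-hermitian geometry, this method applies to the hermitian curvature flow (see \cite{ST1}), the symplectic curvature flow (see \cite{ST2}) and the Chern-Ricci flow (see \cite{TW}), among others. J. Lauret treated them all at once in \cite{SCF} as instances of the {\it $(p,q)$-flow}
\begin{equation}\label{flow}
\omega'=-2p, \qquad g'=-2q.
\end{equation}
Here the $2$-form $p=\omega(P\cdot,\cdot)$ and the symmetric $2$-tensor $q=g(Q\cdot,\cdot)$ are attached to the almost-hermitian structure $(\omega,g)$ in a diffeomorphism invariant way, and the operators $P$ and $Q$ have the same complex linear part, so that compatibility is preserved. The purpose of this note is to simplify the proof of the main theorem of that paper.

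\subsection*{Bracket flow}
Fix a simply connected Lie group $G$ with Lie algebra $(\ggo,\lb)$ and a left-invariant almost-hermitian structure $(\omega_0,g_0)$. For a Lie bracket $\mu$ on the vector space $\ggo$, let $G_\mu$ be the corresponding simply connected group and let $P_\mu,Q_\mu$ be the operators of $(G_\mu,\omega_0,g_0)$. The {\it $(p,q)$-bracket flow} is
\begin{equation}\label{BF}
\mu'=\delta_\mu(P_\mu+Q_\mu^{ac}), \qquad \delta_\mu(B):=\mu(B\cdot,\cdot)+\mu(\cdot,B\cdot)-B\mu(\cdot,\cdot),
\end{equation}
where $ac$ stands for the complex anti-linear part.

\begin{theorem}[{\cite[Theorem 1.1]{SCF}}]\label{main-intro}
The left-invariant solution $(\omega(t),g(t))$ to \eqref{flow} through $(\omega_0,g_0)$ and the solution $\mu(t)$ to \eqref{BF} through $\lb$ have the same maximal interval of existence. On this interval,
$$
(\omega(t),g(t))=h(t)^*(\omega_0,g_0), \qquad \mu(t)=h(t)[h(t)^{-1}\cdot,h(t)^{-1}\cdot],
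$$
for a family of Lie group isomorphisms $h(t):G\longrightarrow G_{\mu(t)}$, which are identified with their derivatives at the identity.
\end{theorem}

We prove the complete version, \cite[Theorem 5.1]{SCF}, which also gives two linear ODE's for $h(t)$ (see Theorem \ref{main}).

\subsection*{Earlier proofs}
The model for Theorem \ref{main-intro} is the Ricci flow case (see \cite{nilRF,homRF}). The proof in \cite{SCF} encodes $(\omega(t),g(t))$ by two operators, computes their evolution by means of transposition identities, and appeals to uniqueness of solutions in each direction. Lauret later extended the theorem in \cite{BF} to structures with an open $\Gl$-orbit on homogeneous spaces, by writing the velocity as the infinitesimal action of an operator. C. B\"ohm and R. Lafuente \cite{BL} view the passage to the bracket flow as Uhlenbeck's trick of moving frames (see \cite{Ham}).

The most direct account we know is H. Wood's \cite[Section 2.1]{Wood}, written for the Ricci flow. It has four steps: the moving frame stays orthonormal; its structure constants follow the bracket flow; conversely, a bracket flow solution comes from a change of frame; and the metric pulled back by this change of frame follows the Ricci flow.

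\subsection*{One equation for both flows}
We let the whole triple $(\mu,\omega,g)$ vary. If $A=P+Q^{ac}$ and $\pi$ denotes the action of operators on tensors, then \eqref{flow} and \eqref{BF} are the cases $s=0$ and $s=1$ of
$$
\mu'=-s\,\pi(A)\mu, \qquad (\omega,g)'=(1-s)\,\pi(A)(\omega,g).
$$
A change of frame along $A$ shifts $s$, and the four steps above become one line, namely \eqref{key}. There is no converse to be proved separately, no argument on orbits or stabilizers, and no comparison of solutions to nonlinear equations.

The ingredients are not new. The operator $A$ and the ODE's for $h$ are from \cite{SCF}, and Lemma \ref{velocity}, which is implicit there, puts the flow in the form used in \cite{BF}. Lemma \ref{shift} is an instance of a known principle: invariant vector fields which differ by an equivariant infinitesimal motion have flows which differ by a time-dependent group element (see E. Lerman \cite[Theorem 1.6]{Ler}). The same principle is used in \cite[Proposition 3.1]{BL} and \cite[Section 2.2]{AL} to compare two bracket flows. Our contribution is the observation that, on triples, it covers the bracket flow theorem itself. None of these results is assumed below; we only use linear ODE's and the correspondence between Lie algebras and simply connected Lie groups.

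\section{Some notation}\label{sec-not}

An almost-hermitian structure on the vector space $\ggo$ is a pair $(\omega,g)$, with $g$ an inner product and $\omega=g(J\cdot,\cdot)$ a $2$-form, such that $J^2=-I$. Thus $J$ is skew-symmetric and $g=\omega(\cdot,J\cdot)$. Each $B\in\End(\ggo)$ is the sum of $B^c:=\unm(B-JBJ)$ and $B^{ac}:=\unm(B+JBJ)$.

The group $\Gl(\ggo)$ acts linearly on bilinear forms $b$ and on brackets $\mu$ by
$$
h\cdot b:=b(h^{-1}\cdot,h^{-1}\cdot), \qquad h\cdot\mu:=h\mu(h^{-1}\cdot,h^{-1}\cdot),
$$
and the derivatives of these actions are
$$
\pi(B)b=-b(B\cdot,\cdot)-b(\cdot,B\cdot), \qquad \pi(B)\mu=-\delta_\mu(B).
$$
As for any representation, if $T$ is a tensor of either kind, then
\begin{equation}\label{rules}
(h\cdot T)'=h\cdot\left(T'+\pi(h^{-1}h')T\right), \qquad h\cdot\pi(B)T=\pi(hBh^{-1})(h\cdot T).
\end{equation}
The first identity is the product rule for curves $h(t)$, $T(t)$, and the second is the derivative at $u=0$ of $he^{uB}\cdot T=e^{uhBh^{-1}}h\cdot T$.

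Recall that if $B(t)$ is continuous on an interval containing $0$, then the linear problem $h'=hB$, $h(0)=I$, has a unique solution on that entire interval. It is invertible, since $\det h(t)=\exp\int_0^t\tr B$. The same is true for $h'=Bh$.

\section{Curvature flows for Lie groups}\label{sec-LG}

Let $\xca$ be the set of triples $x=(\mu,\omega,g)$, where $\mu$ is a Lie bracket and $(\omega,g)$ is an almost-hermitian structure on $\ggo$. A triple defines a left-invariant structure on $G_\mu$, and hence tensors $p,q,P,Q$ on $\ggo$. The compatibility hypothesis of \cite{SCF} is $P^c=Q^c$, so we may set
$$
A(x):=P+Q^{ac}=Q+P^{ac}.
$$
Any $h\in\Gl(\ggo)$ is the derivative of an isomorphism $G_\mu\longrightarrow G_{h\cdot\mu}$, which takes the left-invariant structure $(\omega,g)$ to $(h\cdot\omega,h\cdot g)$. By diffeomorphism invariance, passing from $x$ to $h\cdot x$ conjugates $J$, $P$ and $Q$ by $h$, and so
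\begin{equation}\label{equiv}
A(h\cdot x)=hA(x)h^{-1}.
\end{equation}

\begin{lemma}\label{velocity}
For any $x\in\xca$, the operator $A=A(x)$ satisfies $\pi(A)\omega=-2p$ and $\pi(A)g=-2q$.
\end{lemma}

\begin{proof}
By using $A=P+Q^{ac}$ in the first line and $A=Q+P^{ac}$ in the second, we get
\begin{align*}
\omega(A\cdot,\cdot)&=p-\unm\big(q(\cdot,J\cdot)+q(J\cdot,\cdot)\big), \\
g(A\cdot,\cdot)&=q+\unm\big(p(\cdot,J\cdot)+p(J\cdot,\cdot)\big).
\end{align*}
The first parenthesis is symmetric and the second is skew-symmetric. Hence $p$ is the skew-symmetric part of $\omega(A\cdot,\cdot)$ and $q$ is the symmetric part of $g(A\cdot,\cdot)$, which is the claim.
\end{proof}

\section{Bracket flow}\label{sec-BF}

For $s\in\RR$, consider the following equation for a curve $x=(\mu,\omega,g)$ in $\xca$:
\begin{equation}\tag{$E_s$}
T'=(\epsilon_T-s)\,\pi(A(x))T, \qquad T=\mu,\omega,g,
\end{equation}
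where $\epsilon_\mu=0$ and $\epsilon_\omega=\epsilon_g=1$. Under $(E_0)$ the bracket is constant and, by Lemma \ref{velocity}, $(\omega,g)$ follows the $(p,q)$-flow. Under $(E_1)$ the structure is constant and $\mu$ follows the $(p,q)$-bracket flow.

Solutions are understood to be differentiable curves along which $A$ is continuous. The latter is automatic if $p$ and $q$ depend continuously on $x$, as curvature tensors do.

\begin{lemma}\label{shift}
Let $r,s\in\RR$ and let $x(t)$ solve $(E_s)$ on an interval $\ica\ni0$. Define $h:\ica\longrightarrow\Gl(\ggo)$ by
$$
h'=(s-r)\,hA(x), \qquad h(0)=I.
$$
Then $y:=h\cdot x$ solves $(E_r)$ and $h'=(s-r)A(y)h$. The map $x\mapsto y$ is a bijection between the solutions to $(E_s)$ and to $(E_r)$ on $\ica$ with a given initial value.
\end{lemma}

\begin{proof}
By \eqref{equiv}, $A(y)=hA(x)h^{-1}$. Thus $A(y)$ is continuous and $h'=(s-r)A(y)h$. For each component $T$ of $x$, formulas \eqref{rules} give
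\begin{equation}\label{key}
(h\cdot T)'=\big((\epsilon_T-s)+(s-r)\big)\,h\cdot\pi(A(x))T=(\epsilon_T-r)\,\pi(A(y))(h\cdot T),
\end{equation}
which is $(E_r)$. Finally, $(h^{-1})'=-h^{-1}h'h^{-1}=(r-s)h^{-1}A(y)$, so the construction with $r$ and $s$ interchanged sends $y$ back to $x$. As $r,s$ are arbitrary, the two constructions are mutually inverse.
\end{proof}

As in \cite{SCF}, let $(\omega(t),g(t))$ denote the unique maximal left-invariant solution to \eqref{flow} on $G$ through $(\omega_0,g_0)$, and write $P,Q$ for its operators at time $t$.

\begin{theorem}\label{main}
The bracket flow \eqref{BF} has a unique maximal solution $\mu(t)$ through $\lb$, and it is defined on the same interval as $(\omega(t),g(t))$. On this interval, the linear problems
\begin{itemize}
\item[(i)] $h'=-h(P+Q^{ac})=-h(P^{ac}+Q)$, $\quad h(0)=I$,
\item[(ii)] $h'=-(P_\mu+Q_\mu^{ac})h=-(P_\mu^{ac}+Q_\mu)h$, $\quad h(0)=I$,
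\end{itemize}
have the same solution $h(t)\in\Gl(\ggo)$, and
\begin{itemize}
\item[(iii)] $(\omega(t),g(t))=(h^{-1}\cdot\omega_0,h^{-1}\cdot g_0)$,
\item[(iv)] $\mu(t)=h\cdot\lb$.
\end{itemize}
Moreover, $h(t)$ is the derivative of a Lie group isomorphism $G\longrightarrow G_{\mu(t)}$ which pulls $(\omega_0,g_0)$ back to $(\omega(t),g(t))$.
\end{theorem}

\begin{proof}
Take $s=0$, $r=1$ and the initial value $(\lb,\omega_0,g_0)$ in Lemma \ref{shift}. On every interval containing $0$, the solutions to the two flows are then in bijection. This gives the first assertion, and shows that
$$
h\cdot(\lb,\omega(t),g(t))=(\mu(t),\omega_0,g_0).
$$
The components of this equality are (iv) and (iii), and the two equations for $h$ in the lemma are (i) and (ii). By (iv), $h(t)$ integrates to an isomorphism $G\longrightarrow G_{\mu(t)}$. The pull-back of $(\omega_0,g_0)$ is left-invariant and, by (iii), agrees with $(\omega(t),g(t))$ at the identity, hence everywhere.
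\end{proof}

In particular, Theorem \ref{main-intro} holds.

\begin{remark}
The first two of the four steps listed in Section \ref{intro} are \eqref{key} with $(s,r)=(0,1)$, for $T=\omega,g$ and for $T=\mu$. The last two are \eqref{key} with $(s,r)=(1,0)$, for $T=\mu$ and for $T=\omega,g$.
\end{remark}

\begin{remark}
Almost-hermitian geometry enters only through Lemma \ref{velocity}. The proof therefore applies unchanged to any flow $\gamma'=\pi(A)\gamma$ of left-invariant tensors whose operator $A=A(\mu,\gamma)$ satisfies \eqref{equiv}, such as the flows on Lie groups considered in \cite{BF}.
\end{remark}

\end{document}
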